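# Smirnov factorization with accretive denominators in the $\mathcal H^p$ spaces of a complete Pick kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury and Martin proved that every function in a complete Pick space $\mathcal H$ is a quotient $b/a$ of multipliers with $a$ cyclic and $1/a\in\mathcal H$. We show that $2a-1$ can in addition be taken to be a contractive multiplier. We prove the same factorization, with $1/a\in\mathcal H^p$, on the whole scale $\mathcal H^p$, $1<p<\infty$, of Aleman, Hartz, McCarthy and Richter. We also obtain the intrinsic formula $\|h\|_p^p\asymp\langle |M_h|^p1,1\rangle$, Riesz factorization, the analogue of Jones's interpolation theorem, and a capacitary strong-type inequality for the Drury–Arveson space.

## 1. Introduction

Let $\mathcal H$ be a Hilbert function space on a set $X$ with a normalized complete Pick kernel
$$k(x,y)=\frac1{1-\langle \iota(x),\iota(y)\rangle}.$$
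Here $\iota$ maps $X$ into the open unit ball of $\ell^2$, and $\iota(o)=0$ for a base point $o$. After identifying points we may assume that $\iota$ is injective. Examples are the Hardy, Dirichlet and Drury–Arveson spaces.

We write $\mathcal M$ for the multiplier algebra and $\|\cdot\|$ for the norm of $\mathcal H$. A multiplier $a$ is *cyclic* if $a\mathcal H$ is dense in $\mathcal H$.

### Known results

Every $h\in\mathcal H$ is a quotient of multipliers with cyclic denominator [ABK, AHMR1]. This has been refined in two ways. The first controls the size of $1/a$.

**Theorem JM** ([JM1, Theorem 1.1 and Corollary 3.4]). *If $\sum\|h_i\|^2<\infty$, then $h_i=b_i/a$, where $(a,b_1,b_2,\dots)^T$ is a contractive column multiplier, $a$ is cyclic, $1/a\in\mathcal H$, and $\|1/a\|^2\le1+\sum\|h_i\|^2$.*

This was developed into the subinner/free outer factorization in [JM2, AHMR4]. It gives no control of the argument of $a$.

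The second refinement [AHMR1, AHMR2] gives a denominator $1-\psi$ with $\|\psi\|_{\mathcal M}\le1$, but loses the conclusion $1/a\in\mathcal H$. In the Hardy space, for example, the reciprocal of the denominator in [AHMR2] lies in $H^2$ only when $h\in H^4$.

Let $\mathcal H^1=\mathcal H\odot\mathcal H$ be the weak product, with norm $\|h\|_1=\inf\{\sum\|f_j\|\|g_j\|:h=\sum f_jg_j\}$. Its antidual is a function space $\mathrm{Han}\subset\mathcal H$. In [AHMR3] the spaces
$$\mathcal H^p=[\mathcal H^1,\mathrm{Han}]_{1-1/p},\qquad 1\le p<\infty,$$
are defined by complex interpolation, and duality and sharp pointwise estimates are proved. We write $\|\cdot\|_p$ for their norms. For the Hardy space they are the classical $H^p$ spaces, with equivalent norms.

Every element of $\mathcal H^1$ is a product of two elements of $\mathcal H$ [JM2, H], so Theorem JM has an analogue for $p=1$. I know of no analogue for general complete Pick spaces when $p\ne1,2$.

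### New results

**Theorem A.** *If $\sum\|h_i\|^2<\infty$, then $h_i=b_i/a$, where $(a,b_1,b_2,\dots)^T$ is a contractive column multiplier, $a$ is cyclic, $1/a\in\mathcal H$, and*
$$\|2a-1\|_{\mathcal M}\le1,\qquad \|1/a\|^2\le 1+4\sum\|h_i\|^2 .$$

In particular $\|1-a\|_{\mathcal M}\le1$, so a single denominator has both of the properties above. The constant $4$ cannot be replaced by $1$ (Section 10). I do not claim that $4$ is optimal.

For a function $h$ on $X$, let $M_h$ be multiplication by $h$ on the domain $\{f\in\mathcal H:hf\in\mathcal H\}$. This operator is closed. If it is densely defined, let $\nu_h$ be the spectral measure of $|M_h|=(M_h^*M_h)^{1/2}$ at the unit vector $1$.

Throughout, $p'$ is the conjugate exponent. Constants implied by $\lesssim$ and $\asymp$ depend only on the exponents, and never on the kernel.

**Theorem B.** *Let $1<p<\infty$ and $h:X\to\mathbb C$. The following are equivalent.*

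1. *$h\in\mathcal H^p$.*
2. *$h=b/a$, where $(a,b)^T$ is a contractive column multiplier, $a$ is cyclic, $\|2a-1\|_{\mathcal M}\le1$, and $1/a\in\mathcal H^p$.*
3. *$M_h$ is densely defined and $\int s^p\,d\nu_h(s)<\infty$.*

*In (2) one can achieve $\|1/a-1\|_p\lesssim\|h\|_p$. Moreover*
$$\|h\|_p^p\asymp\int s^p\,d\nu_h(s).$$
*This formula, and the equivalence of (1) and (3), also hold for $p=1$.*

The implication (1)$\Rightarrow$(2) is false for $p=1$ (Section 10).

**Theorem C.**

1. *(Riesz factorization.) Let $1<p,q<\infty$ and $1/r=1/p+1/q\le1$. Then $\|fg\|_r\lesssim\|f\|_p\|g\|_q$. Conversely, every $h\in\mathcal H^r$ is a product $fg$ with $\|f\|_p\|g\|_q\lesssim\|h\|_r$.*
2. *For $1<p<\infty$, $[\mathcal H^1,\mathcal M]_{1-1/p}=\mathcal H^p$ with equivalent norms.*
3. *For $1<p<\infty$, the multiplier algebra of $\mathcal H^p$ is $\mathcal M$.*

For the Hardy space, part 2 is a theorem of Jones [J]. Section 9 also contains the capacitary inequality.

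The main tool is a substitute for the distribution function of $|h|$, defined by cutting $h$ off with contractive multipliers. It is modelled on analytic cutoffs in the disc (see [K]) and on noncommutative distribution functions (see [FK]).

## 2. Preliminaries

For a finite set $Y\subset X$, let $\mathcal H_Y$ be the space with kernel $k|_{Y\times Y}$. It consists of all functions on $Y$. Besides Theorem JM and the basics of complex interpolation [BL, Chapter 4], we use the following facts.

**(P1)** [AM] A scalar, row or column multiplier is contractive on $\mathcal H$ if and only if it is contractive on every $\mathcal H_Y$. The unit ball of $\mathcal M$ is compact for pointwise convergence. Both $\|\varphi\|$ and $\sup|\varphi|$ are at most $\|\varphi\|_{\mathcal M}$. The linear span $\mathcal K$ of the kernel functions lies in $\mathcal M$.

**(P2)** [H, Theorems 1.2–1.4] The transpose of a contractive column multiplier is a contractive row multiplier. Every $h\in\mathcal H^1$ is a product $fg$ with $\|f\|\|g\|=\|h\|_1$. The multiplier algebra of $\mathcal H^1$ is $\mathcal M$. (The last two statements also rest on [JM2] and [ClH].)

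**(P3)** [AHMR3, Section 2] The $\mathcal H^p$ form a decreasing family of Banach spaces with continuous point evaluations, and $\mathcal K$ is dense in each of them. We have $\mathcal H^2=\mathcal H$, and $\mathcal H^p=[\mathcal H^1,\mathcal H]_{2/p'}$ for $1<p<2$. For $1<p<\infty$, $\mathcal H^p$ is isometrically the antidual of $\mathcal H^{p'}$, with a pairing that extends the inner product. In particular, for $g\in\mathcal H$,
$$\|g\|_p=\sup\{|\langle g,f\rangle|:f\in\mathcal K,\ \|f\|_{p'}\le1\},\tag{2.1}$$
and the supremum is finite exactly when $g\in\mathcal H^p$.

Call a function $G$ *accretive* if the kernel $(G(x)+\overline{G(y)})k(x,y)$ is positive semidefinite. Equivalently, $\operatorname{Re}M_G\ge0$ on every $\mathcal H_Y$. Accretive functions form a convex cone that is closed under pointwise limits.

Suppose that $G$ is accretive, $\operatorname{Re}G>0$ on $X$, and $\phi$ is bounded and holomorphic on the right half-plane. Von Neumann's inequality on each $\mathcal H_Y$ gives
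$$\|\phi\circ G\|_{\mathcal M}\le\sup_{\operatorname{Re}\zeta>0}|\phi(\zeta)|.\tag{2.2}$$
If $\phi$ is also rational, this holds for every accretive $G$, by passing to the limit from $G+\varepsilon$.

**Lemma 2.1.** *If $E$ is accretive, then $a=1/(1+E)$ is cyclic and $\|2a-1\|_{\mathcal M}\le1$.*

*Proof.* We have $2a-1=(1-E)/(1+E)$, so (2.2) gives the bound. Also by (2.2), the functions
$$\frac n{n+E}=a\cdot\frac{n(1+E)}{n+E}$$
are contractive multipliers lying in $a\mathcal M$. They tend to $1$ pointwise. So $a\mathcal H$ is weakly dense, hence dense. ∎

**Lemma 2.2 (division).** *Let $G$ be accretive with $\operatorname{Re}G>0$. Suppose that for every finite $Y$,*
$$|\langle hf,g\rangle|^2\le\operatorname{Re}\langle Gf,f\rangle\,\operatorname{Re}\langle Gg,g\rangle\qquad(f,g\in\mathcal H_Y).$$
*Then $\|h/G\|_{\mathcal M}\le1$.*

*Proof.* On $\mathcal H_Y$ put $A=M_G$ and $B=M_h$. These operators commute, and the eigenvalues of $A$ have positive real part. Hence
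$$BA^{-1}=2\int_0^\infty \exp(-sA)\,B\exp(-sA)\,ds.$$
Put $f_s=\exp(-sA)f$ and $g_s=\exp(-sA^*)g$. Since $\frac d{ds}\|f_s\|^2=-2\operatorname{Re}\langle Af_s,f_s\rangle$, we have
$$2\int_0^\infty\operatorname{Re}\langle Af_s,f_s\rangle\,ds=\|f\|^2,$$
and likewise for $g_s$. The hypothesis and the Cauchy–Schwarz inequality give
$$|\langle BA^{-1}f,g\rangle|\le2\int_0^\infty|\langle Bf_s,g_s\rangle|\,ds\le\|f\|\|g\|.\qquad∎$$

The next proof adapts the standard argument that extremal functions are contractive multipliers (compare [MT, AHMR2]).

**Lemma 2.3 (resolvents).** *Let $M_h$ be densely defined and let $t>0$. Put*
$$r_t=t^2(t^2+M_h^*M_h)^{-1}1,\qquad c_t=r_t(o)=\int\frac{t^2}{t^2+s^2}\,d\nu_h(s)\in(0,1].$$
*Then the column $(r_t,\ hr_t/t)^T$ has multiplier norm at most $\sqrt{c_t}$.*

*Proof.* Give $D=\operatorname{Dom}M_h$ the inner product $\langle f,g\rangle+t^{-2}\langle hf,hg\rangle$. Then $D$ is a Hilbert function space, with kernel $\ell$, say. Since $\langle f,r_t\rangle_D=\langle f,1\rangle=f(o)$, we have $\ell(\cdot,o)=r_t$.

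The row $(\iota_1,\iota_2,\dots)$ is a contractive multiplier of $\mathcal H$. Applying it to $(f_j)$ and to $(hf_j)$ shows that it is also a contractive multiplier of $D$. This means that the kernel $L=\ell/k$ is positive.

Now $L(x,o)=r_t(x)$ and $L(o,o)=c_t$. So the Schur complement $L(x,y)-r_t(x)\overline{r_t(y)}/c_t$ is positive. By the Schur product theorem, so is
$$\ell(x,y)-c_t^{-1}r_t(x)\overline{r_t(y)}\,k(x,y).$$
Thus $r_t/\sqrt{c_t}$ multiplies $\mathcal H$ contractively into $D$, which is the assertion. ∎

We also use two elementary identities. For a closed densely defined operator $B$,
$$\min_{g\in\operatorname{Dom}B}\big(\|f-g\|^2+t^{-2}\|Bg\|^2\big)=\langle B^*B(t^2+B^*B)^{-1}f,f\rangle.\tag{2.3}$$
The minimum is attained at $g=t^2(t^2+B^*B)^{-1}f$. For $0<\beta<2$ there is a constant $\kappa_\beta>0$ such that
$$s^\beta=\kappa_\beta\int_0^\infty\frac{s^2}{t^2+s^2}\,t^{\beta-1}dt\qquad(s\ge0),\tag{2.4}$$
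and $\kappa_1=2/\pi$.

## 3. Proof of Theorem A

**Proposition 3.1.** *Let $0\ne h\in\mathcal H$. Put $m=\langle|M_h|1,1\rangle$ and*
$$G=2|M_h|1-m.$$
*Then $G(o)=m$, $\|G\|^2=4\|h\|^2-3m^2$, and $\|h/G\|_{\mathcal M}\le1$. If $B$ denotes multiplication by $h$ on $\mathcal H_Y$, then $\operatorname{Re}M_G\ge|B|$ on $\mathcal H_Y$.*

*Proof.* The domain of $M_h$ contains $\mathcal M$, so it is dense and contains $1$. Since $\||M_h|1\|=\|h\|$, the formulas for $G(o)$ and $\|G\|^2$ follow.

By (2.4) and the spectral theorem,
$$G=\frac2\pi\int_0^\infty(1+c_t-2r_t)\,dt.$$
This improper integral converges in $\mathcal H$, hence pointwise. We have $|r_t|\le\sqrt{c_t}$, and $c_t<1$ because $h\neq0$. So the integrand has real part at least $(1-\sqrt{c_t})^2>0$, and $\operatorname{Re}G>0$.

Fix $Y$, and let $R$ be multiplication by $r_t$ on $\mathcal H_Y$. By Lemma 2.3 and (2.3),
$$\begin{aligned}\operatorname{Re}\langle(1+c_t-2R)f,f\rangle&=\|f-Rf\|^2+c_t\|f\|^2-\|Rf\|^2\\&\ge\|f-Rf\|^2+t^{-2}\|BRf\|^2\\&\ge\langle B^*B(t^2+B^*B)^{-1}f,f\rangle.\end{aligned}$$
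Integrating in $t$ gives $\operatorname{Re}M_G\ge|B|$.

By (P2), the row $(r_t,\ hr_t/t)$ also has norm at most $\sqrt{c_t}$. Since $B$ and $R$ commute, this says that
$$\|R^*f\|^2+t^{-2}\|B^*R^*f\|^2\le c_t\|f\|^2.$$
The same computation with adjoints gives $\operatorname{Re}M_G\ge|B^*|$.

The polar decomposition of $B$ gives $|\langle Bf,g\rangle|^2\le\langle|B|f,f\rangle\langle|B^*|g,g\rangle$. Lemma 2.2 now applies. ∎

*Proof of Theorem A.* Take $a^0,b_i^0$ from Theorem JM. Apply Proposition 3.1 to $F=1/a^0$ to get $F=\varphi G$ with $\|\varphi\|_{\mathcal M}\le1$.

Since $1/F$ is a contractive multiplier, multiplication by $F$ satisfies $|B|\ge I$ on every $\mathcal H_Y$. Hence $G-1$ is accretive, and $m=G(o)\ge1$.

Put $a=1/G=\varphi a^0$ and $b_i=\varphi b_i^0$. The column is contractive and $h_i=b_i/a$. Lemma 2.1 applies with $E=G-1$. Finally,
$$\|1/a\|^2\le4\|F\|^2-3\le1+4\sum\|h_i\|^2.\qquad∎$$

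## 4. A distribution function

For any $h:X\to\mathbb C$ and $t>0$, define
$$\lambda_h(t)=\min\{1-u(o):\ \|u\|_{\mathcal M}\le1,\ \|uh\|_{\mathcal M}\le t,\ u(o)\ge0\}\in[0,1].$$
The function $u=0$ is admissible, and the minimum exists by (P1). We call a minimizer a *cutoff of $h$ at level $t$*.

A *bump of size $\lambda\in[0,1]$* is a function $e=1-u$ with $\|u\|_{\mathcal M}\le1$ and $e(o)=\lambda$. On $\mathcal H$ and on each $\mathcal H_Y$, a bump satisfies
$$M_e^*M_e\le2\operatorname{Re}M_e,\qquad M_eM_e^*\le2\operatorname{Re}M_e.\tag{4.1}$$
In particular $e$ is accretive. Moreover,
$$\|e\|_{\mathcal M}\le2,\qquad\|e\|^2\le2\lambda,\qquad|e(x)|\le4k(x,x)\lambda.\tag{4.2}$$
The last inequality follows from accretivity on $\{o,x\}$, which gives $|e(x)|^2\le|e(x)+\lambda|^2\le4\lambda k(x,x)|e(x)|$.

**Lemma 4.1.**

- **(a)** *$\lambda_h$ is nonincreasing, $\lambda_{ch}(|c|t)=\lambda_h(t)$ for $c\neq0$, and $\lambda_h(t)=0$ for $t\ge\|h\|_{\mathcal M}$.*
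- **(b)** *Both $\lambda_{f+g}(s+t)$ and $\lambda_{fg}(st)$ are at most $\lambda_f(s)+\lambda_g(t)$.*
- **(c)** *If $E$ is accretive and $E(o)\ge0$, then $\lambda_E(t)\le E(o)/t$.*
- **(d)** *If $h\in\mathcal H$, then $\lambda_h(t)\le\|h\|^2/t^2$.*
- **(e)** *If $h_j\to h$ pointwise, then $\lambda_h(t)\le\liminf\lambda_{h_j}(t)$.*

*Proof.* Part (a) is clear. For (b), multiply the two cutoffs. For (c), take $u=t/(t+E)$ and use (2.2). For (d), take $u=r_t$ and note that $1-c_t\le t^{-2}\int s^2d\nu_h=\|h\|^2/t^2$. Part (e) follows from the compactness in (P1). ∎

For $1\le p<\infty$, let $\mathcal N^p$ be the set of functions for which
$$N_p(h)^p:=\int_0^\infty pt^{p-1}\lambda_h(t)\,dt\asymp\sum_{n\in\mathbb Z}2^{np}\lambda_h(2^n)$$
is finite. Put $\mathcal N^\infty=\mathcal M$ and $N_\infty=\|\cdot\|_{\mathcal M}$. We will prove that $\mathcal N^p=\mathcal H^p$ for $1\le p<\infty$.

By Lemma 4.1, $N_p$ is a quasi-norm. It satisfies $N_p\le N_\infty$ and $t^p\lambda_h(t)\le N_p(h)^p$. It also satisfies Hölder's inequality:
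$$N_r(fg)\lesssim N_p(f)N_q(g)\qquad(1/r=1/p+1/q\le 1).\tag{4.3}$$
For finite $p,q$, normalize $N_p(f)=N_q(g)=1$ and integrate $\lambda_{fg}(t)\le\lambda_f(t^{r/p})+\lambda_g(t^{r/q})$. For $q=\infty$, use $\lambda_{fg}\le\lambda_f$ when $\|g\|_{\mathcal M}\le1$.

**Lemma 4.2 (truncation).** *Let $u$ be a cutoff of $h$ at level $\tau$, and let $1<q<\infty$. Then*
$$N_q(uh)^q\le\int_0^\tau qt^{q-1}\lambda_h(t)\,dt,\qquad N_q((1-u)h)^q\lesssim\int_{\tau/2}^\infty t^{q-1}\lambda_h(t)\,dt.$$

*Proof.* We have $\lambda_{uh}\le\lambda_h$, and $\lambda_{uh}(t)=0$ for $t\ge\tau$. This gives the first estimate.

For the second, use $\lambda_{(1-u)h}(t)\le\lambda_h(t/2)$ when $t\ge\tau$. When $t<\tau$, Lemma 4.1(b),(c) gives
$$\lambda_{(1-u)h}(t)\le\lambda_h(\tau)+\lambda_{1-u}(t/\tau)\le(1+\tau/t)\lambda_h(\tau).$$
Since $q>1$, this range contributes $\lesssim\tau^q\lambda_h(\tau)\lesssim\int_{\tau/2}^\tau t^{q-1}\lambda_h(t)\,dt$. ∎

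**Lemma 4.3.** *Let $1<p<\infty$, and let $Z$ be a Banach space of functions on $X$ with continuous point evaluations. Suppose that $\mathcal M$ is a dense subspace of $Z$ and that $\|\cdot\|_Z\asymp N_p$ on $\mathcal M$. Then $Z=\mathcal N^p$ and $\|\cdot\|_Z\asymp N_p$.*

*Proof.* If $h\in Z$, approximate it by multipliers. Lemma 4.1(e) and Fatou's lemma give $N_p(h)\lesssim\|h\|_Z$.

If $h\in\mathcal N^p$, let $u_n$ be cutoffs at levels $2^n$. By Lemma 4.2, the multipliers $u_nh$ converge to $h$ in $N_p$. They are therefore Cauchy in $Z$, with norms $\lesssim N_p(h)$. Their limit in $Z$ is $h$, since $u_n\to1$ pointwise by (4.2). ∎

**Lemma 4.4.** *If $M_h$ is densely defined and $1\le p<\infty$, then $N_p(h)^p\lesssim\int s^p\,d\nu_h$.*

*Proof.* Fix an integer $m>p/4$. By partial fractions, there are constants $\gamma_j$ depending only on $m$ such that
$$\prod_{j=1}^m\frac{s^2}{j^2t^2+s^2}=1-\sum_{j=1}^m\gamma_j\frac{j^2t^2}{j^2t^2+s^2}.$$
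Put $v=\sum\gamma_jr_{jt}$ and $w=1-v$. By Lemma 2.3, $\|v\|_{\mathcal M}\lesssim1$ and $\|vh\|_{\mathcal M}\lesssim t$. By the spectral theorem,
$$\|w\|^2\le\int\min(1,s/t)^{4m}\,d\nu_h(s).$$

Apply Lemma 2.3 to $w$ at level $1$. This gives a contractive column $(\rho,\rho w)^T$ with $\rho(o)\ge1-\|w\|^2$. By (P2), the row $(\rho,-\rho w)$ is contractive. Hence their product
$$u=\rho^2(1-w^2)=\rho^2(2-v)v$$
is a contractive multiplier, and $\|uh\|_{\mathcal M}\le Ct$.

If $\|w\|\le1$, then $|u(o)|\ge(1-\|w\|^2)^3\ge1-3\|w\|^2$. Multiplying $u$ by a unimodular constant, we get $\lambda_h(Ct)\le3\|w\|^2$. This bound is trivial if $\|w\|>1$. Integrating against $t^{p-1}dt$ proves the lemma. ∎

## 5. Atoms and accretive majorants

An *atom of size $\lambda$* is a function $\varphi e^2$, where $\|\varphi\|_{\mathcal M}\le1$ and $e$ is a bump of size $\lambda$.

**Lemma 5.1.** *Suppose that $\lambda_h(t)\to0$ as $t\to\infty$. Let $u_n$ be a cutoff of $h$ at level $2^n$, and put $e_n=1-u_n$. Then there are contractive multipliers $\varphi_n$ such that, pointwise,*
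$$h=8\sum_{n\in\mathbb Z}2^n\varphi_ne_n^2.$$
*If $h\in\mathcal M$, then $e_n=0$ for $2^n\ge\|h\|_{\mathcal M}$, and the series converges in $\mathcal M$.*

*Proof.* Put $w_n=1-e_n^2=u_n(2-u_n)$. Then $\|w_n\|_{\mathcal M}\le3$ and $\|hw_n\|_{\mathcal M}\le3\cdot2^n$. Let
$$P_n=1-e_n^2e_{n-1}^2=w_n+w_{n-1}-w_nw_{n-1}.$$
Then $P_{n+1}-P_n=(w_{n+1}-w_{n-1})e_n^2$.

As $n\to-\infty$, $\|hP_n\|_{\mathcal M}\to0$. As $n\to+\infty$, $P_n\to1$ pointwise by (4.2). So the formula holds with $\varphi_n=h(w_{n+1}-w_{n-1})/(8\cdot2^n)$, which is contractive. The last assertion follows because a bump of size $0$ vanishes. ∎

**Corollary 5.2.** *$\mathcal N^1=\mathcal H^1$, and $N_1\asymp\|\cdot\|_1$.*

*Proof.* By Lemma 5.1 and (4.2), $\|h\|_1\le16\sum2^n\lambda_h(2^n)\lesssim N_1(h)$. Conversely, Lemma 4.4 gives $N_2(f)\lesssim\|f\|$ for $f\in\mathcal H$. Write $h=fg$ as in (P2) and use (4.3). ∎

**Lemma 5.3.** *Let $1<p<\infty$ and $0<\alpha<p$. Let $e_n$, $n\in\mathbb Z$, be bumps of sizes $\lambda_n$ with $\sum2^{np}\lambda_n<\infty$. Then $E=\sum2^{n\alpha}e_n$ converges pointwise and is accretive, and*
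$$N_{p/\alpha}(E)^{p/\alpha}\lesssim\sum2^{np}\lambda_n.$$

*Proof.* Convergence follows from (4.2), and accretivity passes to the limit. The sum over $n\le j$ has multiplier norm $\lesssim2^{j\alpha}$. The sum over $n>j$ is accretive. By Lemma 4.1(b),(c),
$$\lambda_E(C2^{j\alpha})\le2^{-j\alpha}\sum_{n>j}2^{n\alpha}\lambda_n.$$
Multiply by $2^{jp}$ and sum over $j$, using $p>\alpha$. ∎

**Proposition 5.4.** *Let $1<p<\infty$ and $h\in\mathcal N^p$. There is an accretive function $E$ with $N_p(E)\lesssim N_p(h)$ and*
$$\|h/(\varepsilon+E)\|_{\mathcal M}\le1\qquad\text{for all }\varepsilon>0.$$
*If $h\in\mathcal M$, then $E\in\mathcal M$.*

*Proof.* With $e_n$ as in Lemma 5.1, put $E=16\sum2^ne_n$. Lemma 5.3 gives the bound on $N_p(E)$. If $h\in\mathcal M$, the series converges in $\mathcal M$.

For $f,g\in\mathcal H_Y$, (4.1) and the Cauchy–Schwarz inequality give
$$|\langle hf,g\rangle|\le8\sum2^n\|M_{e_n}f\|\,\|M_{e_n}^*g\|\le(\operatorname{Re}\langle Ef,f\rangle)^{1/2}(\operatorname{Re}\langle Eg,g\rangle)^{1/2}.$$
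Apply Lemma 2.2 to $\varepsilon+E$. ∎

The point of accretivity is that it lets us take complex powers.

**Lemma 5.5.** *Let $1<p<\infty$, and let $G$ be accretive with $\operatorname{Re}G>0$.*

- **(a)** *If $G\in\mathcal N^p$, $x\ge0$ and $y\in\mathbb R$, then $N_{p/x}(G^{x+iy})\lesssim\exp(\pi|y|/2)\,N_p(G)^x$ whenever $x\le p$.*
- **(b)** *If $\|h/G\|_{\mathcal M}\le1$, then $N_p(h)^p\lesssim N_1(hG^{p-1})$.*

*Proof.* We use (2.2) together with $|t+\zeta|\ge\max(t,|\zeta|)$ for $\operatorname{Re}\zeta>0$. Fix an integer $m\ge p$.

(a) The case $x=0$ is (2.2). For $x>0$, put $K=\exp(\pi|y|/2)$. Then
$$\|G^{x+iy}(t+G)^{-m}\|_{\mathcal M}\le Kt^{x-m}.$$
Lemma 4.1(b) gives $\lambda_{(t+G)^m}((2t)^m)\le m\lambda_G(t)$. Hence $\lambda_{G^{x+iy}}(2^mKt^x)\le m\lambda_G(t)$. Integrate against $t^{p-1}dt$.

(b) Put $\omega=(G/(t+G))^m$. Then $\|G(1-\omega)\|_{\mathcal M}\le mt$ and $\|\omega G^{1-p}\|_{\mathcal M}\le t^{1-p}$. Write
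$$h=\frac hG\cdot G(1-\omega)+hG^{p-1}\cdot\omega G^{1-p}.$$
It follows that $\lambda_h((m+1)t)\le\lambda_{hG^{p-1}}(t^p)$. Integrate against $t^{p-1}dt$. ∎

## 6. Hölder's inequality for the inner product

The inner product is in general not an integral of $f\bar g$, so the next result does not follow from (4.3). We prove it by doubling exponents, in the spirit of Cotlar's proof of the M. Riesz theorem.

**Proposition 6.1.** *For $1<p<\infty$ and $f,g\in\mathcal M$, we have $|\langle f,g\rangle|\lesssim N_p(f)N_{p'}(g)$.*

*Proof.* Let $\Theta$ be the set of $\theta\in(0,1)$ for which there is a constant $C_\theta$, independent of the kernel, such that
$$|\langle f,g\rangle|\le C_\theta\lambda^\theta\mu^{1-\theta}\tag{6.1}$$
for all atoms $f,g$ of sizes $\lambda,\mu$. By (4.2), $1/2\in\Theta$. The set $\Theta$ is convex and symmetric about $1/2$. We show that $\theta\in\Theta$ implies $(1+\theta)/2\in\Theta$. It then follows that $\Theta=(0,1)$.

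Let $\theta\in\Theta$. Let $e,e'$ be bumps of sizes $\lambda,\mu$, and let $\psi,\psi'$ be contractive multipliers. By Lemma 4.1, $\lambda_{\psi e}(t)\le\lambda/t$, and $\lambda_{\psi e}(t)=0$ for $t\ge2$. So Lemma 5.1 gives
$$\psi e=8\sum_{n\le0}2^nf_n,$$
where $f_n$ is an atom of size at most $2^{-n}\lambda$. Expand $\psi'e'$ in the same way and apply (6.1) termwise. Since $0<\theta<1$, both geometric series converge, and we obtain
$$|\langle\psi e,\psi'e'\rangle|\lesssim\lambda^\theta\mu^{1-\theta}.\tag{6.2}$$

Now let $f=\varphi e^2$ and $g=\varphi'e'^2$ be atoms. We have $\|g\|_{\mathcal M}\le4$ and $\|\varphi'e'\|_{\mathcal M}\le2$. So (4.1) and (6.2) give
$$\|M_e^*g\|^2\le2\operatorname{Re}\langle g\,e,(\varphi'e')e'\rangle\lesssim\lambda^\theta\mu^{1-\theta}.$$
Therefore
$$|\langle f,g\rangle|=|\langle\varphi e,M_e^*g\rangle|\lesssim\lambda^{(1+\theta)/2}\mu^{(1-\theta)/2}.$$
This proves that $\Theta=(0,1)$.

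Finally, let $f,g\in\mathcal M$ satisfy $N_p(f)=N_{p'}(g)=1$. Write $f=8\sum2^nf_n$ and $g=8\sum2^mg_m$ as in Lemma 5.1. Put $A_n=2^{np}\lambda_f(2^n)$ and $B_m=2^{mp'}\lambda_g(2^m)$. Fix $\varepsilon>0$ with $1/p\pm\varepsilon\in(0,1)$. For $\theta=1/p\pm\varepsilon$, (6.1) gives
$$2^{n+m}|\langle f_n,g_m\rangle|\lesssim2^{\mp\varepsilon(np-mp')}A_n^\theta B_m^{1-\theta}.$$
Choosing the better sign for each pair $(n,m)$, we conclude that
$$|\langle f,g\rangle|\lesssim\sum_{n,m}2^{-\varepsilon|np-mp'|}(A_n+B_m)\lesssim\sum_n A_n+\sum_m B_m\lesssim1.\qquad∎$$

**Corollary 6.2.** *$\mathcal N^2=\mathcal H$, and $N_2\asymp\|\cdot\|$.*

*Proof.* On $\mathcal M$ the equivalence follows from Lemma 4.4 and Proposition 6.1. Apply Lemma 4.3. ∎

## 7. Identification of the interpolation spaces

**Proposition 7.1.** *Let $q\in\{2,\infty\}$, $1<p<q$ and $\theta=q'/p'$. Then $[\mathcal H^1,\mathcal N^q]_\theta=\mathcal N^p$, with norm $\asymp N_p$. Here $\mathcal N^2$ carries the norm of $\mathcal H$.*

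*Proof.* Call the interpolation space $Z$. The intersection $\mathcal N^q$ of the couple is dense in $Z$ [BL, Theorem 4.2.2], so $\mathcal M$ is dense in $Z$. By Lemma 4.3, it suffices to show that $\|h\|_Z\asymp1$ when $h\in\mathcal M$ and $N_p(h)=1$.

By Proposition 5.4, $h=\varphi G$, where $\|\varphi\|_{\mathcal M}\le1$, $G=1+E\in\mathcal M$ and $N_p(G)\lesssim1$. By (2.2), the spectrum of $G$ in $\mathcal M$ lies in $\{\operatorname{Re}\zeta\ge1\}$. So $z\mapsto G^z$ is an entire $\mathcal M$-valued function. Its norm is $O(\exp(\pi|\operatorname{Im}z|/2))$ on vertical strips. Put $\chi(z)=\exp((z-\theta)^2)$.

*Upper bound.* On the strip $0\le\operatorname{Re}z\le1$, consider
$$F(z)=\chi(z)\,\varphi\,G^{p(1-z/q')}.$$
This function is admissible for the complex method, and $F(\theta)=h$. Lemma 5.5(a) gives $N_1(F(iy))\lesssim1$ and $N_q(F(1+iy))\lesssim1$. By Corollaries 5.2 and 6.2, $\|h\|_Z\lesssim1$.

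*Lower bound.* Let $F$ be any admissible function with $F(\theta)=h$ and boundary norms at most $A$. Then
$$\Psi(z)=\chi(z)F(z)G^{pz/q'}$$
is a bounded continuous $\mathcal H^1$-valued function on the strip, holomorphic in its interior.

Lemma 5.5(a) bounds $\chi(z)G^{pz/q'}$ in $\mathcal M$ on $\operatorname{Re}z=0$, and in $\mathcal N^{q'}$ on $\operatorname{Re}z=1$. By (4.3) and Corollaries 5.2 and 6.2, $\|\Psi\|_1\lesssim A$ on both lines.

The three lines theorem gives $\|hG^{p-1}\|_1=\|\Psi(\theta)\|_1\lesssim A$. By Lemma 5.5(b), $1=N_p(h)^p\lesssim A$. Hence $\|h\|_Z\gtrsim1$. ∎

**Theorem 7.2.** *For $1\le p<\infty$, $\mathcal H^p=\mathcal N^p$ and $\|\cdot\|_p\asymp N_p$.*

*Proof.* For $p\le2$, combine Corollaries 5.2 and 6.2, Proposition 7.1 with $q=2$, and (P3).

Let $p>2$ and $g\in\mathcal M$. By (2.1), Proposition 6.1 and the case $p'<2$, we have $g\in\mathcal H^p$ and $\|g\|_p\lesssim N_p(g)$.

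For the reverse inequality, let $1-e_n$ be cutoffs of $g$ at levels $2^n$, and put $E=\sum2^{n(p-2)}e_n\in\mathcal M$. By Lemma 5.3 and (4.3),
$$N_{p'}(Eg)\lesssim N_{p/(p-2)}(E)\,N_p(g)\lesssim N_p(g)^{p-1}.$$
Write $g=(1-e_n)g+e_ng$. Lemma 4.1(b),(d) and (4.1) give
$$\lambda_g(2^{n+1})\le\lambda_{e_ng}(2^n)\le4^{-n}\|e_ng\|^2\le2\cdot4^{-n}\operatorname{Re}\langle e_ng,g\rangle.$$
Multiplying by $2^{np}$ and summing, we get
$$N_p(g)^p\lesssim\operatorname{Re}\langle Eg,g\rangle\le\|Eg\|_{p'}\|g\|_p\lesssim N_p(g)^{p-1}\|g\|_p.$$
Since $N_p(g)<\infty$, it follows that $N_p(g)\lesssim\|g\|_p$. Finally, $\mathcal M\supset\mathcal K$ is dense in $\mathcal H^p$, so Lemma 4.3 applies. ∎

From now on we use $N_p$ and $\|\cdot\|_p$ interchangeably.

## 8. Proof of Theorem B

**(1)$\Rightarrow$(2).** Take $E$ from Proposition 5.4, and put $a=1/(1+E)$ and $b=ha$. Lemma 2.1 applies to $a$, and $\|1/a-1\|_p=\|E\|_p\lesssim\|h\|_p$.

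For $g\in\mathcal H_Y$, we have $\|hg\|\le\|(\varepsilon+E)g\|$ for every $\varepsilon>0$. Hence
$$\|g\|^2+\|hg\|^2\le\|g\|^2+\|Eg\|^2\le\|(1+E)g\|^2.$$
Taking $g=af$ shows that $(a,b)^T$ is contractive.

**(2)$\Rightarrow$(1).** Apply (4.3) to $h=b\cdot(1/a)$.

**(3)$\Rightarrow$(1).** This is Lemma 4.4 together with Theorem 7.2, for $1\le p<\infty$.

**(1)$\Rightarrow$(3).** Let $h\in\mathcal H^p$ with $1\le p<\infty$, and let $u_n$ be cutoffs at levels $2^n$. The domain of $M_h$ contains each $u_n\mathcal H$, and $u_nf\to f$ weakly for $f\in\mathcal H$. So the domain is dense. It remains to prove
$$\int s^p\,d\nu_h\lesssim N_p(h)^p.\tag{8.1}$$
For $p=2$, the left side equals $\|h\|^2$. For the other cases we use (2.3) in the form
$$K_h(t):=\int\frac{s^2}{t^2+s^2}\,d\nu_h(s)=\min_{g\in\operatorname{Dom}M_h}\big(\|1-g\|^2+t^{-2}\|hg\|^2\big).\tag{8.2}$$

*Case 1: $p<2$.* In (8.2), take for $g$ a cutoff at level $t$. By (4.2), Lemma 4.2 and Corollary 6.2,
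$$K_h(t)\lesssim\lambda_h(t)+t^{-2}\int_0^ts\lambda_h(s)\,ds.$$
Integrating against $t^{p-1}dt$ and using (2.4) gives (8.1).

*Case 2: $p>2$ and $h\in\mathcal M$.* By (2.1) and (4.3), for $f\in\mathcal M$ and $g\in\mathcal H\cap\mathcal H^{q_1}$,
$$\|M_f^*g\|_r\lesssim\|f\|_{q_0}\|g\|_{q_1}\qquad(1/r=1/q_0+1/q_1<1).\tag{8.3}$$
Indeed, for $\psi\in\mathcal K$ we have $|\langle g,f\psi\rangle|\le\|g\|_{q_1}\|f\psi\|_{q_1'}\lesssim\|g\|_{q_1}\|f\|_{q_0}\|\psi\|_{r'}$.

Write $p=2n+\beta$ with $n\ge1$ an integer and $0<\beta\le2$. Put $T=M_h^*M_h$ and $W=|M_h|^\beta1$. We claim that
$$\|W\|_{p/\beta}\lesssim\|h\|_p^\beta.\tag{8.4}$$
Given the claim, repeated use of (4.3) and (8.3) yields $\|hT^{n-1}W\|_{p'}\lesssim\|h\|_p^{p-1}$. Then (8.1) follows, because
$$\int s^p\,d\nu_h=\langle hT^{n-1}W,h\rangle\lesssim\|h\|_p^p.$$

For $\beta=2$ we have $W=M_h^*h$, so (8.4) is a case of (8.3).

Let $\beta<2$. By (2.4), $W=\kappa_\beta\int_0^\infty t^{\beta-1}(1-r_t)\,dt$. Split this integral at $\tau$, and use $1-r_t=t^{-2}Tr_t$ for $t>\tau$. Since $\|r_t\|_{\mathcal M}\le1$, we get
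$$W=W_\tau+\tau^{\beta-2}T\psi_\tau,\qquad\|W_\tau\|_{\mathcal M}\lesssim\tau^\beta,\qquad\|\psi_\tau\|_{\mathcal M}\lesssim1.$$

Let $u$ be a cutoff of $h$ at level $\tau$. Put $f_0=(1-u)h/\tau$ and $f_1=uh/\tau$. Then
$$\tau^{-2}T\psi_\tau=\sum_{i,j\in\{0,1\}}F_{ij},\qquad F_{ij}=M_{f_i}^*(f_j\psi_\tau).$$
Fix $2<q_0<p<q_1<\infty$, and put $1/r_{ij}=1/q_i+1/q_j$. By Lemma 4.1(b), (8.3), Young's inequality and Lemma 4.2,
$$\begin{aligned}\lambda_W(C\tau^\beta)&\le\sum_{i,j}\lambda_{F_{ij}}(1)\lesssim\sum_{i,j}\big(\|f_i\|_{q_i}\|f_j\|_{q_j}\big)^{r_{ij}}\lesssim\|f_0\|_{q_0}^{q_0}+\|f_1\|_{q_1}^{q_1}\\&\lesssim\tau^{-q_0}\int_{\tau/2}^\infty t^{q_0-1}\lambda_h(t)\,dt+\tau^{-q_1}\int_0^\tau t^{q_1-1}\lambda_h(t)\,dt.\end{aligned}$$
Integrating against $\tau^{p-1}d\tau$ proves (8.4).

*Case 3: $p>2$ and general $h$.* Put $h_n=u_nh\in\mathcal M$. Then $h_n\to h$ pointwise and $N_p(h_n)\le N_p(h)$.

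By (8.2), $K_{h_n}(t)\le K_h(t)$. Let $g_n$ be the minimizer for $K_{h_n}(t)$. The pairs $(g_n,h_ng_n)$ are bounded in $\mathcal H\oplus\mathcal H$, and every weak cluster point has the form $(g,hg)$. Hence $\liminf K_{h_n}(t)\ge K_h(t)$. So $K_{h_n}(t)\to K_h(t)$ for every $t>0$.

The functions $s\mapsto t^2/(t^2+s^2)$ span a dense subspace of $C_0[0,\infty)$. Therefore the probability measures $\nu_{h_n}$ converge vaguely to $\nu_h$. By Case 2,
$$\int s^p\,d\nu_h\le\liminf_n\int s^p\,d\nu_{h_n}\lesssim N_p(h)^p.\qquad∎$$

## 9. Theorem C and a capacitary inequality

*Proof of Theorem C.* (1) The inequality is (4.3). For the factorization, normalize $\|h\|_r=1$.

If $r>1$, Proposition 5.4 gives $h=\varphi G$, where $\|\varphi\|_{\mathcal M}\le1$, $G-1$ is accretive and $\|G\|_r\lesssim1$. Take $f=\varphi G^{r/p}$ and $g=G^{r/q}$, and apply Lemma 5.5(a).

If $r=1$, apply Proposition 5.4 to both factors given by (P2). This yields $h=\varphi G_1G_2$, where $\|\varphi\|_{\mathcal M}\le1$, $G_i-1$ is accretive and $\|G_i\|\lesssim1$. Take $f=\varphi G_1^{1/p}G_2^{1/p}$ and $g=G_1^{1/q}G_2^{1/q}$, and apply Lemma 5.5(a) and (4.3).

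(2) Combine Proposition 7.1 for $q=\infty$ with Theorem 7.2.

(3) Elements of $\mathcal M$ multiply $\mathcal H^p$ by (4.3). Conversely, a multiplier of $\mathcal H^p$ multiplies $\mathcal H^p\cdot\mathcal H^{p'}=\mathcal H^1$. So it lies in $\mathcal M$ by (P2). ∎

Now let $\mathcal H=H^2_d$ be the Drury–Arveson space with $d<\infty$. Let $f^*$ be the Korányi maximal function of $f$, for a fixed aperture. Chalmoukis and Hartz [CH] define a capacity on the sphere and prove the weak-type inequality
$$\operatorname{cap}\{f^*>t\}\le A\|f\|^2/t^2\qquad(f\in H^2_d,\ t>0),$$
where $A$ does not depend on $f$ or $t$. Theorem 7.2 upgrades this to a strong-type inequality.

**Corollary 9.1.** *For $1\le p<\infty$ and $h\in\mathcal H^p$,*
$$\int_0^\infty t^{p-1}\operatorname{cap}\{h^*>t\}\,dt\lesssim A\|h\|_p^p.$$
*In particular this holds with $p=2$ for every $h\in H^2_d$.*

*Proof.* Let $u$ be a cutoff of $h$ at level $t$. Wherever $|h|>2t$ we have $|u|<1/2$. Hence $\{h^*>2t\}\subset\{(1-u)^*>1/2\}$. The latter set has capacity at most $4A\|1-u\|^2\le8A\lambda_h(t)$. Integrate and use Theorem 7.2. ∎

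## 10. Two limitations

Both already occur in the Hardy space of the disc.

**The constant $4$ in Theorem A cannot be replaced by $1$.** Choose $h\in H^\infty$ with $1+|h|^2=|\exp(2z+3)|^2$ on the circle. Contractivity of $(a,b)^T$ gives $|1/a|^2\ge1+|h|^2$ almost everywhere.

If $\|1/a\|^2\le1+\|h\|^2$, then equality holds almost everywhere. Since $a$ is outer, $1/a$ is then a unimodular multiple of $\exp(2z+3)$. Its argument fills an interval of length $4>\pi$, which is incompatible with $|2a-1|\le1$.

**The factorization in Theorem B fails for $p=1$.** Suppose that (2) holds with $p=1$. Then $G=1/a\in H^1$, $|h|\le|G|$, and $v=\operatorname{Re}G\ge1$. By the classical converse to Zygmund's theorem [D, Chapter 4], $v\in L\log L$.

Split $v$ at height $\sqrt t$. Apply Kolmogorov's weak-type inequality to the large part, and the $L^2$ bound for conjugation to the small part. As $t\to\infty$, this gives
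$$|\{|h|>t\}|\lesssim t^{-1}\int_{v>\sqrt t}v+t^{-2}\int_{v\le\sqrt t}v^2=O\Big(\frac1{t\log t}\Big).$$

Now put $t_n=\exp(n^3)$. Let $h$ be an outer function whose modulus is $2t_n$ on disjoint sets of measure $1/(n^2t_n)$, and $1$ elsewhere. Then $h\in H^1$, but $h$ violates this estimate.

## References

[ABK] D. Alpay, V. Bolotnikov, H. T. Kaptanoğlu, *The Schur algorithm and reproducing kernel Hilbert spaces in the ball*, Linear Algebra Appl. 342 (2002).

[AHMR1] A. Aleman, M. Hartz, J. E. McCarthy, S. Richter, *The Smirnov class for spaces with the complete Pick property*, J. Lond. Math. Soc. 96 (2017), 228–242.

[AHMR2] A. Aleman, M. Hartz, J. E. McCarthy, S. Richter, *Factorizations induced by complete Nevanlinna–Pick factors*, Adv. Math. 335 (2018); arXiv:1708.05593.

[AHMR3] A. Aleman, M. Hartz, J. E. McCarthy, S. Richter, *An $H^p$ scale for complete Pick spaces*, Studia Math. 258 (2021), 343–359.

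[AHMR4] A. Aleman, M. Hartz, J. E. McCarthy, S. Richter, *Free outer functions in complete Pick spaces*, Trans. Amer. Math. Soc. 376 (2023); arXiv:2203.08179.

[AM] J. Agler, J. E. McCarthy, *Pick Interpolation and Hilbert Function Spaces*, Amer. Math. Soc., 2002.

[BL] J. Bergh, J. Löfström, *Interpolation Spaces: An Introduction*, Springer, 1976.

[CH] N. Chalmoukis, M. Hartz, *Potential theory and boundary behavior in the Drury–Arveson space*, arXiv:2410.07773.

[ClH] R. Clouâtre, M. Hartz, *Multipliers and operator space structure of weak product spaces*, Anal. PDE 14 (2021), 1905–1924.

[D] P. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[FK] T. Fack, H. Kosaki, *Generalized $s$-numbers of $\tau$-measurable operators*, Pacific J. Math. 123 (1986).

[H] M. Hartz, *Every complete Pick space satisfies the column-row property*, Acta Math. 231 (2023); arXiv:2005.09614.

[J] P. W. Jones, *$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane*, Acta Math. 150 (1983).

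[JM1] M. T. Jury, R. T. W. Martin, *The Smirnov classes for the Fock space and complete Pick spaces*, arXiv, June 2018.

[JM2] M. T. Jury, R. T. W. Martin, *Factorization in weak products of complete Pick spaces*, Bull. Lond. Math. Soc. 51 (2019); arXiv:1806.05268.

[K] S. V. Kislyakov, *Interpolation of $H^p$-spaces: some recent developments*, Israel Math. Conf. Proc. 13 (1999).

[MT] S. McCullough, T. T. Trent, *Invariant subspaces and Nevanlinna–Pick kernels*, J. Funct. Anal. 178 (2000).
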